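\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\volh}{\mathrm{vol}_H}
\newcommand{\mup}{\hat\mu^p}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Hausdorff volume of non equisingular submanifolds\\ in sub-Riemannian manifolds}
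\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an area formula for the Hausdorff and spherical Hausdorff measures on every $\cC^{r-1,1}$ submanifold of a sub-Riemannian manifold of step at most $r$, with no equiregularity or equisingularity assumption. In a Carnot group, it follows that the points of non maximal degree of such a submanifold are negligible, which answers a question of Magnani and Vittone. The regularity is optimal: for every $\gamma<1$, both negligibility and Gromov's dimension formula fail for some $\cC^{r-1,\gamma}$ submanifold. Below this threshold we obtain the optimal dimension bounds. Finally, for equisingular submanifolds we show that $\cC^1$ regularity is enough.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the measure that a submanifold inherits from a sub-Riemannian distance. Let $(M,\bD,g)$ be a smooth sub-Riemannian manifold, possibly of varying rank, and let $\bD^1_p\subset\dots\subset\bD^r_p=T_pM$ be its flag at $p$. The \emph{degree} at $p$ of a submanifold $N$ is the integer
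$$
Q_N(p)=\sum_{i=1}^r i\left(\dim(\bD^i_p\cap T_pN)-\dim(\bD^{i-1}_p\cap T_pN)\right).
$$

Our starting point is a theorem of Ghezzi and Jean \cite[Theorem~5.3]{GJ}, which extends the formula of \cite{balu} for equiregular manifolds. They consider a smooth submanifold $N$ which is \emph{equisingular}, meaning that $\dim\bD^i_p$ and $\dim(\bD^i_p\cap T_pN)$ are constant on $N$ for all $i$. They prove that $\dim_HN=Q_N$, and that the spherical Hausdorff measure $\volh^N$ of the metric space $(N,d|_N)$ has the density
\begin{equation}\label{eq:GJ}
\frac{d\volh^N}{d\mu}(p)=\frac{\diam_{\widehat d_p}(T_pN\cap\widehat B_p)^{Q_N}}{\mup(T_pN\cap\widehat B_p)}
\end{equation}
with respect to a smooth volume $\mu$ on $N$. Here $\widehat d_p$ and $\widehat B_p$ are the distance and the unit ball of the nilpotent approximation, and $\mup$ is the blow-up of $\mu$. They then treat non equiregular manifolds by assuming a stratification into equisingular pieces.

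Removing equisingularity is a known problem even when $M$ is a Carnot group. For smooth submanifolds of equiregular manifolds, Gromov \cite[0.6.B]{gromov} gave the formula $\dim_HN=D$, where $D=\max Q_N$. Magnani and Vittone \cite{MV} computed the blow-up of a $\cC^{1,1}$ submanifold of a Carnot group at the points of degree $D$. They deduced an area formula under the \emph{negligibility condition}
\begin{equation}\label{eq:negl}
\cH^D(\{Q_N<D\})=0,
\end{equation}
and suggested that this condition should always hold, possibly under higher regularity. It has been proved for $\cC^{1,1}$ submanifolds in step two \cite{Mag10}, for curves \cite{KM}, for transversal submanifolds \cite{MTV}, and in the Engel group \cite{LM,CEM}. Similarly, the blow-up of $\cC^1$ submanifolds at points of maximal degree was known for special classes of submanifolds \cite{Mag19} and in the Engel group \cite{CEM}. We refer to \cite{CEM} for a recent account of both problems.

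The first question is whether \eqref{eq:GJ} survives without equisingularity. We show that it does for every submanifold of class $\cC^{r-1,1}$ of every sub-Riemannian manifold of step at most $r$. More precisely, for each integer $D$, formula \eqref{eq:GJ} gives the $D$-dimensional measure on the whole set $\{Q_N=D\}$ (see Theorem~\ref{th:main}). We also compute the restrictions to this set of the ambient measures $\cS^D$ and $\cH^D$. In the equiregular case this proves \eqref{eq:negl} in every step (see Corollary~\ref{co:negl}). In general it gives the Lebesgue decomposition of the Hausdorff volume without any stratification (see Corollary~\ref{co:leb}).

The next question is how much regularity is needed. For equisingular submanifolds we prove the same formulas in class $\cC^1$. Without equisingularity, $\cC^{r-1,1}$ is the exact threshold. For every $\gamma<1$ there is a $\cC^{r-1,\gamma}$ submanifold of a Carnot group of step $r$ whose Hausdorff dimension exceeds its maximal degree. In particular \eqref{eq:negl} is false for $\cC^{1,1}$ submanifolds in step three. We also find, for each H\"older class below the threshold, the optimal bound on the dimension of the set of points with given weights (see Theorem~\ref{th:sharp}).

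The proofs treat \eqref{eq:negl} as a statement of Sard type. We follow Yomdin's method \cite{yomdin,YC}, which replaces a map by its Taylor polynomials on small cubes. The threshold is analogous to the one in Bates' version of Sard's theorem \cite{bates}, and our examples adapt Kaufman's rank one map \cite{kaufman}. That the size of characteristic sets depends on the regularity was shown by Balogh \cite{balogh}. The main new tool is a covering estimate for semialgebraic Riemannian metrics (Proposition~\ref{pr:semialg}), which replaces the Euclidean entropy bounds of Yomdin's theory. For the blow-up we integrate a differential equation along the submanifold, as in \cite{MV}, but we need only the limit equation to be regular.

Section~\ref{se:def} contains the notation and the classical results that we use, and Section~\ref{se:main} the statements and their corollaries. In Section~\ref{se:blow} we blow up the submanifold and compute the densities. In Section~\ref{se:cover} we prove the covering estimates and complete the proof of the area formula. The examples are in Section~\ref{se:ex}, and the semialgebraic estimate is proved in the appendix.

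\section{Definitions}\label{se:def}

\subsection{Hausdorff measures and densities}

All balls $B(p,\eps)$ are closed. As in \cite{GJ}, the Hausdorff measure $\cH^\alpha$ and the spherical measure $\cS^\alpha$ of $(M,d)$ are built from the gauge $(\diam S)^\alpha$, with no normalizing constant. For $N\subset M$ we denote by $\cS^\alpha_N$ the spherical measure of $(N,d|_N)$, and we set $\volh^N=\cS_N^{\dim_HN}$. On subsets of $N$, both $\cS^\alpha$ and $\cS^\alpha_N$ lie between $\cH^\alpha$ and $2^\alpha\cH^\alpha$.

Let $\sigma$ be one of $\cH^D$, $\cS^D$, $\cS^D_N$, and let $\mathcal F$ be, respectively, the family of closed subsets of $M$, of balls of $M$, or of balls of $N$. The \emph{Federer density} of a finite Borel measure $\nu$ without atoms is
\begin{equation}\label{eq:fed}
\Theta_\sigma(\nu,p)=\lim_{\eta\to0}\ \sup\left\{\frac{\nu(S)}{(\diam S)^D}\ \Big|\ p\in S\in\mathcal F,\ 0<\diam S<\eta\right\}.
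\end{equation}

\begin{lemma}[{\cite[2.10.17, 2.10.18]{federer}; see also \cite{Mag15}}]\label{le:fed}
Let $A\subset N$ be a Borel set and $t>0$. If $\Theta_\sigma(\nu,\cdot)<t$ on $A$, then $\nu(A)\le t\sigma(A)$. If $\Theta_\sigma(\nu,\cdot)>t$ on $A$, then $t\sigma(A)\le\nu(A)$. Consequently, if $\Theta_\sigma(\nu,\cdot)$ is Borel, positive and finite on $A$, then $\sigma(A)=\int_A\Theta_\sigma(\nu,p)^{-1}d\nu(p)$.
\end{lemma}

\subsection{Sub-Riemannian manifolds}

Let $M$ be a connected smooth manifold of dimension $n$. Its sub-Riemannian structure is given by a bracket generating family $X_1,\dots,X_m$ of smooth vector fields, which need not be independent (see \cite[Section~2.2]{GJ}). We write $X_I$ for the iterated bracket associated with a multi-index $I$ of length $|I|$, and we set $\bD^0_p=\{0\}$ and $\bD^i_p=\mathrm{span}\{X_I(p)\mid |I|\le i\}$. Throughout the paper, $r\geq2$ is an integer such that $\bD^r_p=T_pM$ for every $p$. Such an integer always exists locally. For $0<\eps\le1$ we define a Riemannian metric $g_\eps$ by
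$$
|v|_\eps^2=\min\Big\{\sum_{|I|\le r}u_I^2\ \Big|\ v=\sum_{|I|\le r}u_I\,\eps^{|I|}X_I(q)\Big\},\qquad v\in T_qM.
$$

A basis $e_1,\dots,e_n$ of $T_pM$ is \emph{adapted}, with weights $w_1,\dots,w_n$, if $\bD^i_p=\mathrm{span}\{e_a\mid w_a\le i\}$ for all $i$. We do not order the weights. We use the following classical facts; for the first two, see \cite{bellaiche} and \cite[Chapter~10]{ABB}.

\begin{itemize}
\item[(F1)] For every adapted basis there are privileged coordinates $x$ at $p$ with $\partial_{x_a}(p)=e_a$. Set $\delta_\eps x=(\eps^{w_a}x_a)_a$. As $\eps\to0$, the field $\eps^{|I|}(\delta_{1/\eps})_*X_I$ converges locally uniformly to a field $\widehat X_I$. The $a$-th component of $\widehat X_I$ is a $\delta$-homogeneous polynomial of degree $w_a-|I|$, and is zero if $w_a<|I|$. Privileged coordinates remain privileged under a polynomial change of variables which is tangent to the identity and commutes with the dilations.
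\item[(F2)] In privileged coordinates, $d_\eps(x,x')=\eps^{-1}d(\delta_\eps x,\delta_\eps x')$ converges locally uniformly to a homogeneous length distance $\widehat d_p$ on $\R^n$, which induces the usual topology. For each $R$, the sets $\delta_{1/\eps}B(p,R\eps)$ are uniformly bounded for small $\eps$. We denote by $\widehat B_p$ the unit ball of $\widehat d_p$ centered at $0$.
\item[(F3)] (\cite[Theorem~4]{NSW}) For every compact $K\subset M$ there is $C$ such that, for small $\eps$, the endpoints of any Lipschitz curve in $K$ of $g_\eps$-length at most $1$ are at distance at most $C\eps$.
\item[(F4)] (Uniform Ball-Box Theorem \cite{NSW,jean}, as stated in \cite[Proposition~A.1]{GJ}) For every compact $K\subset M$ there is $C$ with the following property. At each $p\in K$ there are an adapted basis $X_{I_1}(p),\dots,X_{I_n}(p)$ with $|I_a|=w_a$, and coordinates $\xi$ centered at $p$ with $\partial_{\xi_a}(p)=X_{I_a}(p)$, such that $|\xi_a|\le C\eps^{w_a}$ on $B(p,\eps)$ for all $\eps$ small enough, depending on $p$.
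\end{itemize}

\subsection{Submanifolds}

Let $N\subset M$ be an embedded submanifold of dimension $k\ge1$ and of class at least $\cC^1$. H\"older conditions on its charts are understood locally. We fix a measure $\mu$ on $N$ with positive continuous density in charts, and we regard it also as a measure on $M$.

At $p\in N$, choose a basis $e_1,\dots,e_k$ of $T_pN$ adapted to the flag $(\bD^i_p\cap T_pN)_i$, and complete it to an adapted basis $e_1,\dots,e_n$ of $T_pM$. We call such a basis \emph{adapted to $N$}, and we call $w_1,\dots,w_k$ the \emph{weights of $N$} at $p$. Thus $Q_N(p)=w_1+\dots+w_k$. The sets
$$
N_D=\{p\in N\mid Q_N(p)=D\}
$$
form a finite Borel partition of $N$. Let $J_\eps$ be the density with respect to $\mu$ of the Riemannian volume of $g_\eps|_N$.

\begin{lemma}\label{le:J}
At every $p\in N$, the limit $J(p)=\lim_{\eps\to0}\eps^{Q_N(p)}J_\eps(p)$ exists and is positive and finite. Moreover $|e_a|_\eps=O(\eps^{-w_a})$.
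\end{lemma}

\begin{proof}
Let $\delta_\eps$ act on $T_pM$ by $\delta_\eps e_a=\eps^{w_a}e_a$. The norm $v\mapsto|\delta_\eps v|_\eps$ is the one defined by the spanning family $\eps^{|I|}\delta_{1/\eps}X_I(p)$. These vectors converge to the components of weight $|I|$ of the $X_I(p)$, which still span $T_pM$. Hence the norm converges to a Euclidean norm. Since $\delta_\eps$ preserves $T_pN$ and has determinant $\eps^{Q_N(p)}$ there, the lemma follows.
\end{proof}

The measure $J\mu$ plays on $N_D$ the role of Popp's measure, and of the intrinsic measure of \cite{MV}.

\begin{definition}\label{de:good}
Let $(y,z)\in\R^k\times\R^{n-k}$ be privileged coordinates at $p\in N$ associated with a basis adapted to $N$. Near $p$, the submanifold is a graph $z=f(y)$ with $f(0)=0$ and $df(0)=0$. The coordinates are \emph{rectifying} if
$$
f^\eps(y):=\delta_{1/\eps}f(\delta_\eps y)\longrightarrow0\qquad\text{locally uniformly as }\eps\to0.
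$$
The point $p$ is \emph{good} if it admits rectifying coordinates.
\end{definition}

At a good point we use rectifying coordinates to identify $T_pM$ with $\R^n$ and $T_pN$ with $\R^k\times\{0\}$. If $\mu=\rho(y)dy$, we set $\mup=\rho(0)dy$ on $T_pN$. With $D=Q_N(p)$, we define
$$
v(p)=\mup(T_pN\cap\widehat B_p),\qquad \Delta(p)=\diam_{\widehat d_p}(T_pN\cap\widehat B_p),\qquad
\beta_{\cH}(p)=\sup_{S}\frac{\mup(T_pN\cap S)}{(\diam_{\widehat d_p}S)^D}.
$$
The supremum is over the compact sets $S\subset T_pM$ of positive diameter which contain $0$. We define $\beta_{\cS}(p)$ in the same way, using only the balls of $\widehat d_p$ which contain $0$. Clearly
\begin{equation}\label{eq:beta}
0<2^{-D}v(p)\le\beta_{\cS}(p)\le\beta_{\cH}(p)\le v(p)<\infty.
\end{equation}
Proposition~\ref{pr:dens} will show that these numbers do not depend on the rectifying coordinates.

\section{Hausdorff volume of submanifolds}\label{se:main}

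\subsection{The area formula}

We consider two alternative assumptions.
\begin{description}
\item[(A1)] $N$ is of class $\cC^{r-1,1}$.
\item[(A2)] $N$ is of class $\cC^1$ and, for each $i$, $\dim(\bD^i_q+T_qN)$ is locally constant on $N$.
\end{description}
Assumption (A2) holds for equisingular $\cC^1$ submanifolds, and also for $N=M$. The constant rank condition in it is the cleanness condition introduced for smooth submanifolds in \cite{LoMe}.

\begin{theorem}\label{th:main}
Assume (A1) or (A2). Then $\mu$-almost every point of $N$ is good, and under (A2) every point is good. For every integer $D$ and every Borel set $E\subset N_D$,
\begin{equation}\label{eq:area}
\cS^D_N(E)=\int_E\frac{\diam_{\widehat d_p}(T_pN\cap\widehat B_p)^D}{\mup(T_pN\cap\widehat B_p)}\,d\mu(p),\qquad
\cS^D(E)=\int_E\frac{d\mu}{\beta_{\cS}},\qquad \cH^D(E)=\int_E\frac{d\mu}{\beta_{\cH}}.
\end{equation}
Moreover, under (A1), for every compact $K\subset N$ there is $C>0$ such that
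\begin{equation}\label{eq:popp}
\frac1C\int_EJ\,d\mu\le\cH^D(E)\le C\int_EJ\,d\mu\qquad\text{for all Borel sets }E\subset K\cap N_D.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{se:blow} and~\ref{se:cover}. The statement is local, so it applies to any smooth submanifold of any sub-Riemannian manifold, even if the step is unbounded.

\subsection{Consequences}

By \eqref{eq:area}, the measure $\cH^D$ is $\sigma$-finite on $N_D$ and has the same null sets there as $\mu$. In particular $\cH^\alpha(N_D)=0$ for $\alpha>D$. We first apply this when the ambient flag has constant dimensions along $N$.

\begin{corollary}\label{co:negl}
Assume (A1), and assume that the dimensions $\dim\bD^i_q$ are constant on $N$, as is the case if $M$ is equiregular. Let $D=\max Q_N$. Then
\begin{itemize}
\item[(i)] $\dim_HN=D$;
\item[(ii)] $N\setminus N_D$ has locally finite $\cH^{D-1}$ measure in $N$, and in particular \eqref{eq:negl} holds;
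\item[(iii)] $\volh^N$ is a Radon measure on $N$, with density \eqref{eq:GJ} on $N_D$ and zero elsewhere.
\end{itemize}
\end{corollary}

\begin{proof}
Each function $\dim(\bD^i_q\cap T_qN)$ is upper semicontinuous on $N$, and
$$
Q_N(q)=\sum_{i=0}^{r-1}\big(k-\dim(\bD^i_q\cap T_qN)\big).
$$
Hence $N_D$ is open in $N$ and $\mu(N_D)>0$. In view of Theorem~\ref{th:main}, it remains to show that $J$ is locally bounded.

Take brackets $X_{I_1},\dots,X_{I_n}$, with $|I_a|=w_a$, which form an adapted basis at $p\in N$. They remain adapted at the nearby points $q\in N$. If $\omega_1,\dots,\omega_n$ is the dual coframe, then $|v|_\eps^2\le\sum_a\eps^{-2w_a}\omega_a(v)^2$. Let $\tau$ be a $k$-vector of $T_qN$ of unit $\mu$-volume. The Cauchy--Binet formula gives
$$
J_\eps(q)^2\le\sum_{a_1<\dots<a_k}\eps^{-2(w_{a_1}+\dots+w_{a_k})}\,(\omega_{a_1}\wedge\dots\wedge\omega_{a_k})(\tau)^2.
$$
The form $\omega_a$ vanishes on $\bD_q^{w_a-1}$. Writing $\tau$ in a basis adapted to $N$, we see that the terms with $w_{a_1}+\dots+w_{a_k}>Q_N(q)$ are zero. So $\eps^{Q_N(q)}J_\eps(q)$ is bounded uniformly near $p$.
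\end{proof}

\begin{remark}
In a Carnot group, (i) and (ii) hold for all homogeneous distances, since these are bi-Lipschitz equivalent. Note also that if $N$ is merely $\cC^1$ in an equiregular manifold, the first lines of the proof show that its set of points of maximal degree is open and satisfies (A2). Hence every such point is good, and \eqref{eq:area} holds on that set.
\end{remark}

For a general ambient structure we obtain the following statement. Its case $N=M$ removes the assumption that the singular set is $\mu$-negligible from \cite[Corollary~3.9]{GJ}.

\begin{corollary}\label{co:leb}
Assume (A1) or (A2), and let $D$ be the $\mu$-essential supremum of $Q_N$. Then
\begin{equation}\label{eq:dim}
D\le\dim_HN\le\max Q_N,
\end{equation}
and the Lebesgue decomposition of the Hausdorff volume with respect to $\mu$ is
$$
\volh^N=\volh^N\llcorner_{N_D}+\volh^N\llcorner_{\{Q_N>D\}}.
$$
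The absolutely continuous part is zero if $\dim_HN>D$, and has density \eqref{eq:GJ} on $N_D$ if $\dim_HN=D$. In the latter case, under (A1), it is a Radon measure if and only if $J\mathbf 1_{N_D}\in L^1_{\mathrm{loc}}(\mu)$.
\end{corollary}

\begin{proof}
We have $\mu(N_D)>0$ and $\mu(\{Q_N>D\})=0$. By Theorem~\ref{th:main}, $\dim_HN_D=D$, $\dim_HN_{D'}\le D'$ for all $D'$, and $\cH^D(\{Q_N<D\})=0$. The claims now follow from \eqref{eq:area} and \eqref{eq:popp}.
\end{proof}

Example~\ref{ex:cantor} shows that $\dim_HN$ can take any real value allowed by \eqref{eq:dim}.

\begin{remark}
Let $N=M$ be equiregular, of Hausdorff dimension $Q$. The function $\beta_{\cH}$ is then continuous. Indeed, there are privileged coordinates depending smoothly on $p$ in which $\widehat d_p(x,x')$ is jointly continuous \cite[proof of Proposition~5.1]{GJ}. By homogeneity, the supremum defining $\beta_{\cH}$ may be restricted to the sets $S\subset[-1,1]^n$ which meet the boundary of this cube. Their diameters are equicontinuous in $p$ and locally bounded away from zero. Thus $d\cH^Q/d\mu$ is continuous and is determined by the isodiametric problem in the nilpotent approximation. Together with Proposition~\ref{pr:dens}(ii), this answers the three questions on $\cH^Q$ in \cite[Section~1.3]{GJ2}.
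\end{remark}

\subsection{Below the threshold}

For integers $1\le w_1\le\dots\le w_k\le r$, let $N(w)$ be the set of points at which $N$ has these weights.

\begin{theorem}\label{th:sharp}
Let $\kappa\ge1$ be an integer and $0<\gamma\le1$, and assume $s:=\kappa+\gamma<r$. Set
$$
\alpha=\sum_{j=1}^k\max\left(w_j,\frac rs\right).
$$
\begin{itemize}
\item[(i)] If $N$ is of class $\cC^{\kappa,\gamma}$, then $N(w)$ has $\sigma$-finite $\cH^\alpha$ measure.
\item[(ii)] For every $\eta>0$, some $\cC^{\kappa,\gamma}$ submanifold of a Carnot group of step $r$ satisfies $\dim_HN(w)>\alpha-\eta$.
\item[(iii)] If $kr/s>k+r-1$, some $k$-dimensional $\cC^{\kappa,\gamma}$ submanifold of a Carnot group of step $r$ satisfies
$$
\dim_H\{Q_N<\max Q_N\}>\max Q_N.
$$
\end{itemize}
\end{theorem}

Point (i) is proved in Section~\ref{se:cover}, and points (ii) and (iii) in Section~\ref{se:ex}. The condition in (iii) holds for all large $k$. For instance, it gives a five-dimensional $\cC^{1,1}$ counterexample to \eqref{eq:negl} in step three. Thus (A1) is optimal in the class of all structures of step $r$. A particular structure may require less regularity, as the Engel group does \cite{CEM}.

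\section{Blow-up and densities}\label{se:blow}

\subsection{Existence of rectifying coordinates}

\begin{proposition}\label{pr:good}
Under (A2) every point of $N$ is good. Under (A1), $\mu$-almost every point is good.
\end{proposition}

\begin{proof}
We may assume $k<n$. Partition $N$ into finitely many Borel sets according to the values of the dimensions $\dim(\bD^i_q+T_qN)$, $i=1,\dots,r$. Under (A2), let $p$ be any point. Under (A1), let $p$ be a Lebesgue density point, in a chart of $N$, of the set of the partition which contains it. Almost every point has this property. Take privileged coordinates $(y,z)$ at $p$ associated with a basis $(e_a)$ adapted to $N$, and write $N=\{z=f(y)\}$. Below, $j$ labels a coordinate $y_j$ and $l$ a coordinate $z_l$.

\smallskip
\emph{Step 1: almost tangent vector fields.} Let $\pi_y(\dot y,\dot z)=\dot z-df(y)\dot y$, and consider the linear maps
$$
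A_i(y):(u_I)_{|I|\le i}\longmapsto\pi_y\Big(\sum_{|I|\le i}u_IX_I(y,f(y))\Big).
$$
The rank of $A_i(y)$ is $\dim(\bD^i_q+T_qN)-k$, where $q=(y,f(y))$. Let $Z$ be the set of $y$ at which all these ranks are the same as at $0$.

Fix $j$ and set $i=w_j$. Choose $u\in\ker A_i(0)$ with $\sum u_IX_I(0)=e_j$, and choose an invertible square submatrix of $A_i(0)$ of maximal size. Keep fixed the entries of $u$ outside the columns of this submatrix. Solve for the other entries the equations of $A_i(y)c=0$ given by its rows. By Cramer's rule, this defines near $0$ a vector $c_j(y)=(c_{jI}(y))_{|I|\le w_j}$, as regular as $df$, with $c_j(0)=u$. Set
$$
Y_j(y,z)=\sum_{|I|\le w_j}c_{jI}(y)X_I(y,z),\qquad R_j(y)=\pi_y\big(Y_j(y,f(y))\big)=A_i(y)c_j(y).
$$
Then $Y_j(0)=e_j$. Moreover $R_j=0$ on $Z$ near $0$, because there the chosen rows span all the rows of $A_i(y)$. We claim that
\begin{equation}\label{eq:rem}
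R_j(y)=o(|y|^{r-1}).
\end{equation}
Under (A2), $R_j$ vanishes near $0$. Under (A1), $R_j$ is of class $\cC^{r-2,1}$. A Lipschitz function has zero gradient almost everywhere on its zero set. By induction, all derivatives of $R_j$ of order at most $r-2$ vanish on a subset $Z'$ of full measure in $Z$. Taylor's formula gives $|R_j(y)|\le C\dist(y,Z')^{r-1}$. Since $0$ is a density point of $Z'$, we have $\dist(y,Z')=o(|y|)$, and \eqref{eq:rem} follows.

\smallskip
\emph{Step 2: rescaling.} The coefficients $c_{jI}$ are continuous, so by (F1)
$$
Y_j^\eps:=\eps^{w_j}(\delta_{1/\eps})_*Y_j\longrightarrow\widehat Y_j:=\sum_{|I|=w_j}c_{jI}(0)\widehat X_I
$$
locally uniformly, and $\widehat Y_j(0)=e_j$. Let $P^\eps$ and $S^\eps$ be the matrices whose $j$-th columns are the $y$-part and the $z$-part of $Y^\eps_j$. The definition of $R_j$ becomes
\begin{equation}\label{eq:pde}
df^\eps(y)\,P^\eps(y,f^\eps(y))=S^\eps(y,f^\eps(y))-R^\eps(y),\qquad R^\eps_{lj}(y)=\eps^{w_j-w_l}R_{j,l}(\delta_\eps y).
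\end{equation}
Since $w_j-w_l\ge1-r$ and $|\delta_\eps y|\le\eps|y|$, estimate \eqref{eq:rem} shows that $R^\eps\to0$ locally uniformly.

Let $\widehat P$ and $\widehat S$ be the limits of $P^\eps$ and $S^\eps$. The entry $\widehat P_{j'j}$ is a homogeneous polynomial of degree $w_{j'}-w_j$, and $\widehat P(0)=\Id$. Thus $\widehat P$ is block triangular with identity diagonal blocks. It follows that $F=\widehat S\widehat P^{-1}$ is polynomial, that $F(0)=0$, and that $F_{lj}$ is homogeneous of degree $w_l-w_j$. In particular $F_{lj}$ involves only variables of weight less than $w_l$. Therefore the Cauchy problem
$$
\dot u(t)=F(ty,u(t))\,y,\qquad u(0)=0,
$$
is solved by successive integrations. Its solution $u(t,y)$ is a polynomial. The map $\widehat f(y)=u(1,y)$ satisfies $\widehat f(y)=O(|y|^2)$ near $0$, because $F(0)=0$.

\smallskip
\emph{Step 3: convergence.} Let $y$ range over a fixed ball and set $u^\eps(t)=f^\eps(ty)$ for $t\in[0,1]$. As long as $|u^\eps(t)-u(t,y)|\le1$, the point $(ty,u^\eps(t))$ stays in a fixed compact set. Hence \eqref{eq:pde} gives
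$$
\dot u^\eps(t)=F(ty,u^\eps(t))\,y+o(1),
$$
uniformly in $t$ and $y$. By Gronwall's lemma, for small $\eps$ the bound $|u^\eps-u|\le1$ persists up to $t=1$, and $u^\eps-u\to0$ uniformly. So $f^\eps\to\widehat f$ locally uniformly. As a limit of rescalings, $\widehat f$ commutes with the dilations. By (F1) the coordinates $(y,z-\widehat f(y))$ are privileged, and by construction they are rectifying.
\end{proof}

\subsection{Densities at good points}

All the statements below are local. We may therefore restrict $\mu$ to a relatively compact open subset of $N$ and assume that it is finite. We shall use the following observation: a ball of $M$ or of $N$ which contains $p\in N$ and has small diameter $\eta>0$ has radius at most $3\eta$. Indeed, it misses the points of $N$ at distance $2\eta$ from $p$, and such points exist since $k\geq 1$.

\begin{proposition}\label{pr:dens}
Let $p$ be a good point and $D=Q_N(p)$. Then
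\begin{itemize}
\item[(i)] $\eps^{-D}\mu(B(p,\eps))\to v(p)$ and $\eps^{-1}\diam(N\cap B(p,\eps))\to\Delta(p)$ as $\eps\to0$;
\item[(ii)] $\Theta_{\cH^D}(\mu,p)=\beta_{\cH}(p)$ and $\Theta_{\cS^D}(\mu,p)=\beta_{\cS}(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
In rectifying coordinates set $\iota_\eps(y)=(y,f^\eps(y))$. This map converges locally uniformly to the inclusion of $T_pN$. For bounded Borel sets $S\subset\R^n$ and small $\eps$,
\begin{equation}\label{eq:scale}
\eps^{-D}\mu(\delta_\eps S)=\int_{\iota_\eps^{-1}(S)}\rho(\delta_\eps y)\,dy.
\end{equation}
By (F2), for every $\eta>0$ and small $\eps$, the set $\iota_\eps^{-1}(\delta_{1/\eps}B(p,\eps))$ lies between the images of $T_pN\cap\widehat B_p$ under $\delta_{1-\eta}$ and $\delta_{1+\eta}$. Point (i) follows from \eqref{eq:scale} and (F2).

For (ii), take sets $S_i\ni p$ with diameters $\eps_i\to0$ which realize the limit in \eqref{eq:fed}. By (F2), a subsequence of $\delta_{1/\eps_i}S_i$ converges in the Hausdorff distance to a compact set $S\ni0$ of $\widehat d_p$-diameter $1$. The sets $\iota_{\eps_i}^{-1}(\delta_{1/\eps_i}S_i)$ eventually lie in any given neighborhood of $T_pN\cap S$. So \eqref{eq:scale} gives
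$$
\limsup_i\eps_i^{-D}\mu(S_i)\le\mup(T_pN\cap S).
$$
If the $S_i$ are balls, we may assume that their rescaled centers and radii converge to $c$ and $R$. Then $S$ lies between the open and the closed $\widehat d_p$-balls of center $c$ and radius $R$. It equals the closed one, because $\widehat d_p$ is a length distance. In both cases the Federer density is at most the corresponding $\beta$.

Conversely, let $S\ni0$ be compact with $\mup(T_pN\cap S)>0$, and set $S_\eps=\delta_\eps\iota_\eps(T_pN\cap S)$. Then $p\in S_\eps$, $\eps^{-D}\mu(S_\eps)\to\mup(T_pN\cap S)$, and $\limsup\eps^{-1}\diam S_\eps\le\diam_{\widehat d_p}S$. This proves the equality for $\cH^D$. If $S$ is the ball of center $c$ and radius $R$, then for $\eta>0$ and small $\eps$ the ball $B(\delta_\eps c,(R+\eta)\eps)$ contains $S_\eps$. Its diameter is at most $\eps(\diam_{\widehat d_p}S+2\eta+o(1))$. Letting $\eta\to0$ proves the equality for $\cS^D$.
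\end{proof}

\begin{proposition}\label{pr:areagood}
The formulas \eqref{eq:area} hold for every Borel set $E\subset N_D$ consisting of good points.
\end{proposition}

\begin{proof}
For $\cH^D$ and $\cS^D$, the supremum in \eqref{eq:fed} is lower semicontinuous in $p$, since each competitor can be replaced by a small closed neighborhood of itself. So these two Federer densities are Borel. The second and third formulas follow from Lemma~\ref{le:fed}, Proposition~\ref{pr:dens} and \eqref{eq:beta}. In particular $\mu$, $\cH^D$ and $\cS^D_N$ have the same null sets in $E$.

For the first formula, apply the theorems of Egorov and Lusin to the limits in Proposition~\ref{pr:dens}(i) along $\eps=1/i$. Up to a null set, $E$ is a countable union of compact sets $K$ on which these limits are uniform and $v$, $\Delta$ are continuous. By monotonicity in $\eps$, the limits are uniform on $K$ as $\eps\to0$. It suffices to prove that
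\begin{equation}\label{eq:centered}
\Theta_{\cS^D_N}(\mu,p)=v(p)/\Delta(p)^D\qquad\text{for almost every }p\in K.
\end{equation}

Apply Lemma~\ref{le:fed} to $\nu=\mu\llcorner_{N\setminus K}$, which vanishes on $K$. We get $\Theta_{\cH^D}(\nu,p)=0$, and hence $\mu(B(p,\eps)\setminus K)=o(\eps^D)$, at almost every $p\in K$. Fix such a point. Consider balls $N\cap B(q_i,\eps_i)\ni p$, with $q_i\in N$, whose diameters tend to $0$. Then $\eps_i\to0$.

In rectifying coordinates at $p$, the points $\delta_{1/\eps_i}q_i$ are bounded and accumulate only on $T_pN$. By (F2) and \eqref{eq:scale}, $\liminf_i\eps_i^{-D}\mu(B(q_i,\eta\eps_i))>0$ for each $\eta\in(0,1)$. So $B(q_i,\eta\eps_i)$ meets $K$ for large $i$. Thus there are $q_i'\in K$ with $d(q_i,q_i')=o(\eps_i)$, and $B(q_i,\eps_i)$ lies between two balls of center $q_i'$ and radii $(1\pm o(1))\eps_i$. Uniform convergence and continuity on $K$ now give
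$$
\eps_i^{-D}\mu(B(q_i,\eps_i))\to v(p),\qquad \eps_i^{-1}\diam(N\cap B(q_i,\eps_i))\to\Delta(p).
$$
This proves \eqref{eq:centered}.
\end{proof}

\section{Covering estimates}\label{se:cover}

Under (A1), it remains to show that the $\mu$-null set of points of $N_D$ which are not good is also $\cH^D$-null. We prove an estimate which covers Theorem~\ref{th:sharp}(i) as well.

\subsection{Upper bound}

Let $N$ be of class $\cC^{\kappa,\gamma}$, with $\kappa\ge1$, $0<\gamma\le1$ and $s=\kappa+\gamma\le r$. We work in a chart of $M$, with a $\cC^{\kappa,\gamma}$ parametrization $\psi:\Omega\to N$ and a compact set $\Omega_0\subset\Omega\subset\R^k$. Set
$$
J^s_\eps(t)=\sqrt{\det\big(\psi^*g_\eps(t)+\eps^{-2r/s}\,\Id\big)},\qquad t\in\Omega.
$$

\begin{lemma}\label{le:cube}
There are $C,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, let $\Pi\subset\Omega_0$ be a closed cube of side $\ell=\eps^{r/s}$, and let $\Lambda>0$. Then $\psi(\Pi\cap\{J^s_\eps\le\Lambda\})$ is covered by at most $C\Lambda\ell^k$ sets of diameter at most $C\eps$.
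\end{lemma}

\begin{proof}
Write $\Pi=t_0+\ell[0,1]^k$ and $\varphi(\tau)=\psi(t_0+\ell\tau)$. Let $\Xi(\tau)$ be the matrix with columns $\eps^{|I|}X_I(\varphi(\tau))$, $|I|\le r$. At the point $\varphi(\tau)$ we have
\begin{equation}\label{eq:gram}
|v|_\eps^2=v^{\top}(\Xi\Xi^{\top})^{-1}v,\qquad \Xi\Xi^{\top}\ge c\,\eps^{2r}\Id,
\end{equation}
where $c>0$ depends only on $\Omega_0$. Let $\Xi_0$ and $T$ be the Taylor polynomials at $0$ of $\Xi$ and $d\varphi$, of degrees $\kappa$ and $\kappa-1$. Since $\ell^s=\eps^r$, on the unit cube
\begin{equation}\label{eq:taylor}
\|\Xi-\Xi_0\|\le C\eps^{r+1},\qquad\|d\varphi-T\|\le C\eps^r.
\end{equation}
Define a Riemannian metric on $\R^k$ by
$$
h=\Id+T^{\top}\big(\Xi_0\Xi_0^{\top}+\eps^{2r}\Id\big)^{-1}T.
$$
Its entries are rational functions of bounded degree with nonvanishing denominators, and $h\ge\Id$.

We write $\asymp$ for equivalence up to constants independent of $\eps$ and $\Pi$. By \eqref{eq:gram} and \eqref{eq:taylor}, on the unit cube $\Xi_0\Xi_0^{\top}+\eps^{2r}\Id\asymp\Xi\Xi^{\top}$ as quadratic forms, and $|(d\varphi-T)u|_\eps\le C|u|$ for all $u\in\R^k$. Hence
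$$
h\asymp\Id+\varphi^*g_\eps,\qquad\sqrt{\det h(\tau)}\asymp\ell^kJ^s_\eps(t_0+\ell\tau).
$$
By Proposition~\ref{pr:semialg}, the set of $\tau\in[0,1]^k$ with $J_\eps^s(t_0+\ell\tau)\le\Lambda$ is covered by at most $C\Lambda\ell^k$ balls of bounded radius for the length distance of $h$ in the cube. The map $\varphi$ sends curves of bounded $h$-length to curves of bounded $g_\eps$-length. We conclude by (F3), after cutting such a curve into boundedly many pieces.
\end{proof}

\begin{proposition}\label{pr:upper}
Let $A$ be a subset of the interior of $\Omega_0$, and let $\alpha,\lambda>0$. If $\limsup_{\eps\to0}\eps^\alpha J^s_\eps(t)<\lambda$ for all $t\in A$, then
$$
\cH^\alpha(\psi(A))\le C^{1+\alpha}\lambda\,\Leb^k(A),
$$
where $\Leb^k$ is the outer Lebesgue measure and $C$ is the constant of Lemma~\ref{le:cube}.
\end{proposition}

\begin{proof}
The set $A$ is the increasing union of the sets $A_i=\{t\in A\mid \eps^\alpha J^s_\eps(t)\le\lambda\text{ for all }\eps\le1/i\}$. Given $\eta>0$, cover $A_i$ by arbitrarily small cubes $\Pi_b\subset\Omega_0$ whose sides satisfy $\sum_b\ell_b^k\le\Leb^k(A)+\eta$. Set $\eps_b=\ell_b^{s/r}$ and apply Lemma~\ref{le:cube} with $\Lambda=\lambda\eps_b^{-\alpha}$. We obtain a cover of $\psi(A_i)$ by arbitrarily small sets $S$ with
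$$
\sum(\diam S)^\alpha\le\sum_bC\lambda\eps_b^{-\alpha}\ell_b^k\,(C\eps_b)^\alpha\le C^{1+\alpha}\lambda\,(\Leb^k(A)+\eta).
$$
Now let $\eta\to0$ and $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i)]
Let $\psi(t)\in N(w)$. Apply Hadamard's inequality in a basis adapted to $N$. By Lemma~\ref{le:J},
$$
J^s_\eps(t)\le C_t\prod_{j=1}^k\big(\eps^{-w_j}+\eps^{-r/s}\big)\le2^kC_t\,\eps^{-\alpha}.
$$
So $N(w)$ is a countable union of sets to which Proposition~\ref{pr:upper} applies.
\end{proof}

\subsection{Proof of the area formula}

We need one more estimate, for the lower bound in \eqref{eq:popp}.

\begin{lemma}\label{le:lower}
For every compact $K\subset N$ there is $C$ such that $v(p)J(p)\le C$ at all good points $p\in K$.
\end{lemma}

\begin{proof}
Take the coordinates $\xi$ of (F4) at $p$. Choose a basis $e_a=\sum_be_a^b\,\partial_{\xi_b}$ adapted to $N$ such that each block $(e_a^b)_{w_a=w_b=i}$ is an orthogonal matrix. This is done by the Gram--Schmidt process in $\bD^i_p/\bD_p^{i-1}$, starting with the vectors of $T_pN$. Since $\partial_{\xi_b}(p)=X_{I_b}(p)$ and $e_a^b=0$ for $w_b>w_a$, we have $|e_a|_\eps\le(1+o(1))\eps^{-w_a}$.

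Define coordinates $x=(y,z)$ by $\xi_b=\sum_ae_a^bx_a$. The coordinates $x_a$ of weight $i$ are an orthogonal transform of the $\xi_b$ of weight $i$, plus a linear combination of the $\xi_b$ of higher weight. Hence $|x_a|\le(C_1+o(1))\eps^{w_a}$ on $B(p,\eps)$, where $C_1$ depends only on $K$. Near $p$, $N$ is a graph over $y$ and $\mu=\rho(y)dy$. With $D=Q_N(p)$, we get
$$
\mu(B(p,\eps))\le\big((2C_1)^k+o(1)\big)\rho(0)\,\eps^D,\qquad \rho(0)J_\eps(p)\le\prod_{j=1}^k|e_j|_\eps\le(1+o(1))\,\eps^{-D}.
$$
Multiply these inequalities and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Under (A2), the theorem follows from Propositions~\ref{pr:good} and~\ref{pr:areagood}.

Assume (A1), so that we may take $s=r$ above. On compact sets $|v|_\eps\ge c|v|/\eps$, and therefore $J^r_\eps\le C\,J_\eps\circ\psi$ on $\Omega_0$. By Lemma~\ref{le:J}, $\limsup_{\eps\to 0}\eps^DJ^r_\eps\le C\,J\circ\psi$ on $\Omega_0\cap\psi^{-1}(N_D)$. Cover $K$ by finitely many charts, and apply Proposition~\ref{pr:upper} to each set $E\cap\{2^{i-1}\le J<2^i\}$, $i\in\mathbb Z$. Summing gives the upper bound in \eqref{eq:popp}.

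In particular, the $\mu$-null subsets of $N_D$ are null for $\cH^D$, $\cS^D$ and $\cS^D_N$. By Proposition~\ref{pr:good}, any Borel set $E\subset N_D$ is the union of such a null set and of a Borel set of good points. So \eqref{eq:area} follows from Proposition~\ref{pr:areagood}. Finally, \eqref{eq:beta} and Lemma~\ref{le:lower} give $1/\beta_{\cH}\ge J/C$ at the good points of $K$, which yields the lower bound in \eqref{eq:popp}.
\end{proof}

\section{Examples}\label{se:ex}

\subsection{Optimality of the regularity}

The following lemma is a variant of the construction in \cite{kaufman}. For $0<\theta<1/2$, let
$$
\mathsf C_\theta=\Big\{\sum_{i\ge0}\theta^ia_i\ \Big|\ a_i\in\{0,1\}\Big\}.
$$
This Cantor set is Ahlfors regular of Euclidean dimension $\log2/\log(1/\theta)$.

\begin{lemma}\label{le:kauf}
Let $k'\ge1$, let $s=\kappa+\gamma$ be as in Theorem~\ref{th:sharp}, and let $0<\theta<2^{-s}$. There are a map $f:\R^{k'}\to\R^{k'}$ of class $\cC^{\kappa,\gamma}$ and a compact set $\mathsf K$ such that $\rank df\le1$ everywhere, $df=0$ on $\mathsf K$, and $f(\mathsf K)=\mathsf C_\theta^{k'}$.
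\end{lemma}

\begin{proof}
Choose $\lambda$ with $\theta^{1/s}<\lambda<1/2$, and let $\Pi=[0,1]^{k'}$. For $e\in\{0,1\}^{k'}$, let $T_e$ be the homothety of ratio $\lambda$ which maps $\Pi$ onto a cube concentric with $\frac12(e+\Pi)$. Let $\chi_e$ be a smooth function, compactly supported in the interior of $\frac12(e+\Pi)$ and equal to $1$ near $T_e\Pi$. Set $\chi=\sum_e\chi_e\,e$. This is a smooth map with $\rank d\chi\le1$.

For a word $\omega=(e_1,\dots,e_i)$ write $T_\omega=T_{e_1}\circ\dots\circ T_{e_i}$, and define
$$
f=\sum_{i\ge0}f_i,\qquad f_i=\theta^i\sum_{|\omega|=i}\chi\circ T_\omega^{-1},\qquad \mathsf K=\bigcap_{i\ge0}\bigcup_{|\omega|=i}T_\omega\Pi.
$$
The terms of $f_i$ have disjoint supports. So the derivatives of $f_i$ of order $b\le\kappa+1$ are bounded by $C\theta^i\lambda^{-bi}$. By interpolation, $\|f_i\|_{\cC^{\kappa,\gamma}}\le C(\theta\lambda^{-s})^i$, and the series converges in $\cC^{\kappa,\gamma}$.

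The differential of $\chi\circ T_\omega^{-1}$ is supported in $T_\omega\Pi\setminus\bigcup_eT_\omega T_e\Pi$. As $\omega$ ranges over all words, these sets are pairwise disjoint and do not meet $\mathsf K$. Hence $\rank df\le1$, and $df=0$ on $\mathsf K$. At the point of $\mathsf K$ with address $(e_1,e_2,\dots)$, the value of $f$ is $\sum_{i\ge0}\theta^ie_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii) and (iii)]
Let $k'$ be the number of indices with $w_j<r/s$. Fix a Carnot group $\mathbb F$ of step $r$ and a nonzero vector $Z_i$ in each layer $i=1,\dots,r$. In the Carnot group $M=\mathbb F^{k+k'}$, consider the abelian subgroup
$$
H=\big\{\big(\exp(t_1Z_{w_1}),\dots,\exp(t_kZ_{w_k}),\exp(u_1Z_r),\dots,\exp(u_{k'}Z_r)\big)\ \big|\ t\in\R^k,\ u\in\R^{k'}\big\}.
$$
By homogeneity, the distance on $H$ is comparable to $\sum_j|t_j-t_j'|^{1/w_j}+|u-u'|^{1/r}$. If $k'=0$, then $N=H$ proves (ii). Otherwise, take $f$ and $\mathsf K$ from Lemma~\ref{le:kauf} and set
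$$
N=\{(t,u)\in H\mid u=f(t_1,\dots,t_{k'})\}.
$$
Over $\mathsf K\times\R^{k-k'}$ the tangent space of $N$ is spanned by the $\partial_{t_j}$, so this part of $N$ lies in $N(w)$. The projection onto the variables $(t_{k'+1},\dots,t_k,u)$ is Lipschitz, and maps this part onto $\R^{k-k'}\times\mathsf C_\theta^{k'}$. This product is Ahlfors regular at small scales, and we obtain
$$
\dim_HN(w)\ge\sum_{j>k'}w_j+k'r\,\frac{\log2}{\log(1/\theta)}.
$$
The right-hand side tends to $\alpha$ as $\theta\to2^{-s}$. This proves (ii).

For (iii), take $w=(1,\dots,1)$, so that $k'=k$ and $\alpha=kr/s$. For $1\le i<r$, the intersection $\bD^i\cap TN$ is $\ker df\times\{0\}$. Hence
$$
Q_N=k+(r-1)\rank df,\qquad \max Q_N=k+r-1.
$$
The set $\{Q_N<\max Q_N\}$ is $N(w)$. Its dimension exceeds $k+r-1$ when $\theta$ is close to $2^{-s}$.
\end{proof}

\subsection{Non integer dimensions}

When the ambient flag varies along $N$, the values of the degree do not determine $\dim_HN$, even if $N$ is smooth.

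\begin{example}\label{ex:cantor}
Let $\mathsf K\subset\R$ be a Cantor set of measure zero and of Euclidean dimension $a\in[0,1]$. Let $\phi$ be a smooth function whose zero set is $\mathsf K$. Since $\mathsf K$ is perfect, $\phi$ is flat on $\mathsf K$. On $\R^2$ consider
$$
X_1=\partial_x,\qquad X_2=\phi(y)\partial_y,\qquad X_3=x^{r-1}\partial_y,\qquad N=\{x=0\}.
$$
Then $Q_N=r$ on $\{0\}\times\mathsf K$ and $Q_N=1$ elsewhere on $N$.

Along a horizontal curve of length $\eps$ and unit speed issuing from $(0,y_0)$, with $y_0\in\mathsf K$, we have $|\dot y|\le C|y-y_0|+\eps^{r-1}$. Hence $|y-y_0|\le C\eps^r$. Conversely, $X_1$ and $X_3$ allow a vertical displacement $\eps^r$ with length $3\eps$. So $d$ is comparable to $|y-y'|^{1/r}$ on $\{0\}\times\mathsf K$, and $\dim_HN=\max(1,ra)$. Every value in $[1,r]$ occurs.
\end{example}

\appendix
\section{Appendix}

This appendix proves the estimate used in Lemma~\ref{le:cube}. Its constant does not depend on the size of the coefficients of the metric.

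\begin{proposition}\label{pr:semialg}
For all integers $k,\delta\ge1$ there is $C$ with the following property. Let $h\ge\Id$ be a Riemannian metric on $\R^k$ whose entries are quotients of polynomials of degree at most $\delta$, with nonvanishing denominators. Let $d_h$ be the length distance defined by $h$ on $[0,1]^k$. Then, for every $V>0$, the set
$$
A_V=\{t\in[0,1]^k\mid\det h(t)\le V^2\}
$$
is covered by at most $CV$ balls of $d_h$ of radius $k(k+1)$.
\end{proposition}

We use the following standard facts on semialgebraic sets \cite{BCR,YC}. ``Bounded'' means bounded in terms of $k$ and of the complexity of the data, that is, the number and the degrees of the defining polynomials.
\begin{itemize}
\item[(a)] Boolean operations, closures, projections and derivatives preserve bounded complexity.
\item[(b)] A set of bounded complexity is a union of boundedly many smooth cells of bounded complexity. They can be chosen so that given semialgebraic functions have constant sign on each cell. A cell of dimension $j$ is the graph of a smooth semialgebraic map over an open subset of a coordinate $j$-plane.
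\item[(c)] The frontier $\overline\Gamma\setminus\Gamma$ of a semialgebraic set $\Gamma$ has smaller dimension than $\Gamma$.
\item[(d)] A $j$-dimensional cell of bounded complexity in $[0,1]^k$ has bounded Euclidean $j$-volume. This follows from the Cauchy--Crofton formula.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr:semialg}]
We may assume $V\ge1$, since otherwise $A_V$ is empty. We prove by induction on $j$ that every semialgebraic set $A\subset A_V$ of dimension at most $j$ and of bounded complexity is covered by at most $CV$ balls of radius $j(j+1)$. For $j=0$, the set $A$ has a bounded number of points. Let $j\ge1$. By (b) and the induction hypothesis, it suffices to cover one cell $\Gamma\subset A_V$ of dimension $j$.

\smallskip
\emph{Step 1: a triangular frame.} Let $u_1,\dots,u_j$ be the coordinates over which $\Gamma$ is a graph, and restrict $h$ to $\Gamma$. Let
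$$
Y_i=\partial_{u_i}+\sum_{l>i}c_{il}\,\partial_{u_l}
$$
be the unique field of this form which is $h$-orthogonal to $\partial_{u_{i+1}},\dots,\partial_{u_j}$. Set
$$
L_i=|Y_i|_h,\qquad G_1=1,\qquad G_{i+1}=L_1\cdots L_i.
$$
The frame $(Y_i)$ is orthogonal and unitriangular, so the Riemannian volume of $\Gamma$ is $\mathrm{vol}_h=G_{j+1}\,du$.

The functions $Y_iG_i$ are semialgebraic of bounded complexity. Subdivide $\Gamma$ by (b), and treat the cells of lower dimension by induction. We may thus assume that each $Y_iG_i$ has constant sign on $\Gamma$. Choose signs so that the unit vector fields $E_i=\pm Y_i/L_i$ satisfy
\begin{equation}\label{eq:mono}
E_iG_i\ge0\qquad\text{on }\Gamma,\quad i=1,\dots,j.
\end{equation}

\smallskip
\emph{Step 2: flow boxes have volume at least one.} Call $u\in\Gamma$ \emph{interior} if
$$
\Psi_u(\tau)=\exp(\tau_jE_j)\circ\dots\circ\exp(\tau_1E_1)(u)
$$
is defined in $\Gamma$ for all $\tau\in[0,1]^j$. For such a point, set $u^0=u$ and $u^i=\exp(\tau_iE_i)(u^{i-1})$. The fields $E_l$ with $l>i$ preserve the $i$-th coordinate. So the $i$-th coordinate of $\Psi_u(\tau)$ is that of $u^i$. It depends only on $\tau_1,\dots,\tau_i$, and its derivative in $\tau_i$ is $\pm1/L_i(u^i)$. Hence $\Psi_u$ is injective, and its Jacobian has absolute value $\prod_iL_i(u^i)^{-1}$.

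On the other hand, \eqref{eq:mono} gives
$$
G_{i+1}(u^i)=L_i(u^i)\,G_i(u^i)\ge L_i(u^i)\,G_i(u^{i-1}).
$$
Therefore $G_{j+1}(u^j)\ge\prod_iL_i(u^i)$, and
\begin{equation}\label{eq:box}
\mathrm{vol}_h\big(\Psi_u([0,1]^j)\big)=\int_{[0,1]^j}\frac{G_{j+1}(u^j)}{\prod_iL_i(u^i)}\,d\tau\ge1.
\end{equation}

\smallskip
\emph{Step 3: counting.} All the eigenvalues of $h$ are at least $1$. By interlacing, the determinant of the restriction of $h$ to any subspace, computed in a Euclidean orthonormal basis, is at most $\det h$. With (d), this gives $\mathrm{vol}_h(\Gamma)\le CV$.

The set $\Psi_u([0,1]^j)$ lies within $d_h$-distance $j$ of $u$. By \eqref{eq:box}, a family of interior points at mutual distances greater than $2j$ has at most $CV$ elements. Taking a maximal such family, we cover the interior points by at most $CV$ balls of radius $2j$.

If $u$ is not interior, one of the successive trajectories ceases to exist within time $1$. It has finite Euclidean length because $h\ge\Id$, so it converges to a point of $\overline\Gamma$. This point is not in $\Gamma$, since otherwise the trajectory could be continued. Thus $u$ is within distance $j$ of $\overline\Gamma\setminus\Gamma$. This frontier lies in the closed set $A_V$, has bounded complexity, and has dimension less than $j$. By induction it is covered by at most $CV$ balls of radius $j(j-1)$. Increasing their radii by $j$, we cover all the remaining points of $\Gamma$.
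\end{proof}

\end{document}
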